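# Surfaces with $p_g=0$, $\pi_1=\mathbb Z/2$ and $K^2\le 4$, by gluing an elliptic ruled surface to itself

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the theorem of Keum, Lee and Park that there are complex surfaces with ample canonical class, $p_g=0$, $\pi_1=\mathbb Z/2$ and $K^2=1,2,3,4$. We blow up an elliptic ruled surface in at most two points, glue it to itself along one smooth curve, and smooth the result. For $K^2\le3$ the same argument gives other cyclic fundamental groups, including the trivial group.

## 1. Introduction

We work over $\mathbb C$. The main theorem of Keum, Lee and Park [KLP] is the following.

**Theorem A.** *For each $k\in\{1,2,3,4\}$ there is a smooth projective surface $S$ with $K_S$ ample, $p_g(S)=q(S)=0$, $K_S^2=k$ and $\pi_1(S)\cong\mathbb Z/2$. In particular, $S$ is minimal of general type.*

**Earlier work.** Examples with these invariants that contain $(-2)$-curves were found by Barlow [B] for $k=1$ and by Cartwright and Steger [CS] for $k=3$. The case $k=1$ has since been studied in depth; see [DRU]. The case $k=4$ first appeared in H. Park's preprint [P], which was incorporated into [KLP].

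The only earlier treatment of the whole theorem that I know is [KLP], which follows the method of Lee and J. Park [LP]. It takes an Enriques surface from Kondō's classification and blows it up 5, 7, 12 or 15 times. It then contracts specially chosen chains, containing up to 19 rational curves in all, and takes a $\mathbb Q$-Gorenstein smoothing.

**What is new.** We prove Theorem A by one construction. Its input is a curve $C$ of genus 2 or 3, an involution of $C$, and a map from $C$ to an elliptic curve.

- At most two points are blown up, and nothing is contracted.
- The surface to be smoothed has only hypersurface singularities, so ordinary deformation theory suffices.
- Ampleness follows from one identity of divisors.
- The fundamental group is read off from the curves.

No Enriques surfaces, singularities of class T, discrepancies or rational blow-downs are needed. With no extra work the proof also gives the following.

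**Theorem B.** *Let $k\in\{1,2,3\}$ and $1\le m\le 4k+1$, with $m\ne 2k+1$. There is a smooth projective surface $S$ with $K_S$ ample, $p_g(S)=q(S)=0$, $K_S^2=k$ and $\pi_1(S)\cong\mathbb Z/m$.*

For $m=1$ and $k=2,3$, this reproves the existence theorems of [LP] and [PPS].

**Credit.** For $k=1$ our glued surfaces are those of Franciosi, Pardini and Rollenske [FPR1]. Fantechi, Franciosi and Pardini [FFP] proved that these are smoothable, leaving open the fundamental group of the smoothing for $m=1,2$. The smoothing method goes back to Friedman [Fr]. Our genus 2 curves come from the classical gluing of two elliptic curves along their 2-torsion [FK, FPR2]. The new ingredients are the surfaces for $k\ge2$, a short uniform proof that they are unobstructed, and the computation of the fundamental group of the smoothing.

**Tools.** Besides textbook facts, we use two general results.

1. A projective scheme can be pinched along a finite morphism from a closed subscheme; that is, the pushout exists as a scheme [Fe, Théorème 5.4].
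2. A compact complex space $X$ has a Kuranishi family [G, Pal]. If $X$ is reduced with hypersurface singularities, the base has tangent space $\operatorname{Ext}^1(\Omega_X,\mathcal O_X)$, and it is smooth if $\operatorname{Ext}^2(\Omega_X,\mathcal O_X)=0$.

## 2. Gluing and smoothing

Let $C$ be a smooth connected curve on a smooth projective surface $Y$, with normal bundle $N$. Let $\tau\neq\mathrm{id}$ be an involution of $C$, with fixed divisor $R$ and quotient $\pi:C\to D$. Put
$$L=\operatorname{Nm}(N(R))\in\operatorname{Pic}D,$$
where $\operatorname{Nm}$ is the push-forward of divisor classes. By adjunction, a section $\theta$ of $\Omega^1_Y(K_Y+C)$ restricts to a quadratic differential $\theta|_C\in H^0(2K_C)$.

**Proposition 1.** *Assume the following.*

- *(a) $K_Y+C$ is ample.*
- *(b) $\deg L>0$, $H^1(L)=0$, and $L$ has a section $\sigma$ whose zeros are simple and lie outside $\pi(R)$.*
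- *(c) If $\theta\in H^0(\Omega^1_Y(K_Y+C))$ and $\tau^*(\theta|_C)=-\theta|_C$, then $\theta=0$.*

*Then there is a smooth projective surface $S$ with $K_S$ ample,*
$$K_S^2=(K_Y+C)^2,\qquad \chi(\mathcal O_S)=\chi(\mathcal O_Y)+g(C)-g(D),$$
*and $\pi_1(S)$ is the pushout of $\pi_1(Y)\leftarrow\pi_1(C)\to\pi_1(D)$.*

*Proof.* **The glued surface.** Let $\nu:Y\to X$ be the pinching of $Y$ along $\pi$. Functions on $X$ are functions on $Y$ whose restriction to $C$ is $\tau$-invariant.

Along $D\setminus\pi(R)$, the surface $X$ is locally $xy=0$. Near a point of $R$, choose coordinates $(u,v)$ on $Y$ with $C=\{v=0\}$ and $\tau(u)=-u$. Then $(x,y,z)=(uv,v,u^2)$ identifies $X$ with the pinch point $x^2=zy^2$.

Adjunction in these models gives $\nu^*\omega_X=\mathcal O_Y(K_Y+C)$, so $\omega_X$ is ample. The definition of $\mathcal O_X$ gives $\chi(\mathcal O_X)=\chi(\mathcal O_Y)-\chi(\mathcal O_C)+\chi(\mathcal O_D)$.

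**The sheaf $T^1=\mathcal Ext^1(\Omega_X,\mathcal O_X)$.** Locally this is $\mathcal O_X$ modulo the Jacobian ideal. So it surjects onto a line bundle $T^1|_D$, with kernel supported at the pinch points.

The Hessian of a local equation is a symmetric form with values in $T^1|_D$. Evaluating it on the normal directions of the two branches gives a $\tau$-equivariant map
$$N\otimes\tau^*N\to\pi^*(T^1|_D).$$
This is an isomorphism outside $R$. Near $R$, the form $dx^2-z\,dy^2$ takes the value $-2u^2$ on the pair of directions $(u,1),(-u,1)$. So the map descends to a map $\operatorname{Nm}N\to T^1|_D$ with simple zeros at $\pi(R)$. Hence $T^1|_D\cong L$, as in [FFP]. It follows that $H^1(T^1)=0$ and that $\sigma$ lifts to $H^0(T^1)$.

**Vanishing of $H^2(T_X)$.** Let $\mathcal V$ be the sheaf on $X$ of vector fields on $Y$ that are tangent to $C$ and have $\tau$-invariant restriction to $C$. Such fields preserve $\mathcal O_X$, so $\mathcal V\subset T_X$, with quotient supported on $D$. It therefore suffices to show that $H^2(\mathcal V)=0$.

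Writing $+$ for invariant parts, we have an exact sequence
$$0\to\nu_*T_Y(-C)\to\mathcal V\to(\pi_*T_C)^+\to0.$$
So $H^2(\mathcal V)$ is the cokernel of $H^1(T_C)^+\to H^2(T_Y(-C))$. The Serre dual of this map sends $\theta\in H^0(\Omega_Y^1(K_Y+C))$ to the invariant part of $\theta|_C$. It is injective by (c), so $H^2(\mathcal V)=0$.

**The smoothing.** The local-to-global spectral sequence now shows that $\operatorname{Ext}^2(\Omega_X,\mathcal O_X)=0$ and that $\operatorname{Ext}^1(\Omega_X,\mathcal O_X)\to H^0(T^1)$ is onto. Hence there is a deformation of $X$ over a disc, with parameter $\varepsilon$, that induces $\sigma$ to first order.

Locally it is given by $F+\varepsilon F_1=0$, where $F$ is the equation of $X$ and $F_1|_D$ represents $\sigma$. Where $\sigma\neq0$, rescale $x$ and $y$ to absorb the unit $F_1$. At a zero of $\sigma$, apply the Morse lemma with parameters. We obtain the local models
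$$xy=\varepsilon,\qquad xy=\varepsilon z,\qquad x^2-zy^2=\varepsilon \tag{1}$$
at a general point of $D$, a zero of $\sigma$, and a pinch point, respectively.

So the fibre $S$ over a small $\varepsilon\ne0$ is smooth. Ampleness of the dualizing sheaf is an open condition, and $K^2$ and $\chi(\mathcal O)$ are constant in the family.

**The fundamental group.** Call the zeros of $\sigma$ and the pinch points *special*. There is at least one, since $\deg L>0$. Let $D^\circ$ be $D$ minus small discs around them. In the total space, take a thin tube around $D^\circ$ together with small coordinate neighbourhoods of the special points. Take $\varepsilon$ much smaller than these, and let $U$ be the part of $S$ in this neighbourhood of $D$.

By (1), $U$ is a bundle of annuli over $D^\circ$, with one local Milnor fibre attached over each boundary circle. These Milnor fibres are simply connected:

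- For $xy=\varepsilon z$, the Milnor fibre is a star-shaped domain in the $(x,y)$-plane.
- At a pinch point it is, by weighted homogeneity, homotopy equivalent to the affine surface $x^2-zy^2=1$. The Zariski open subset $y\ne0$ is $\mathbb C\times\mathbb C^*$. Its fundamental group is generated by a loop in the line $x=1,\ z=0$, and this loop contracts in that line.

Attaching the Milnor fibres thus kills the core circle of the annulus and the lifts of the boundary circles of $D^\circ$. Hence $\pi_1(U)=\pi_1(D)$.

By Ehresmann's theorem, the rest of $S$ is the complement of a tubular neighbourhood of $C$ in $Y$. The common boundary $\partial U$ is the normal circle bundle of $C$, and it maps to $D$ through $\pi$. By van Kampen's theorem, $\pi_1(S)$ is the pushout of
$$\pi_1(Y\setminus C)\leftarrow\pi_1(\partial U)\to\pi_1(D).$$
The meridian of $C$ is trivial in $\pi_1(D)$. Killing it turns the other two groups into $\pi_1(Y)$ and $\pi_1(C)$. ∎

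## 3. A ruled surface containing a given curve

Let $C$ be a hyperelliptic curve of genus $g\in\{2,3\}$, with double cover $t:C\to\mathbb P^1$, hyperelliptic involution $\iota$ and fibre class $H$. Let $E$ be an elliptic curve, with a nonzero holomorphic form $\omega$ and quotient map $x:E\to E/\pm1=\mathbb P^1$.

Let $f:C\to E$ be a map of odd degree $a\ge3$ with $f\iota=-f$. Then $x\circ f=\phi\circ t$ for a rational function $\phi$ of degree $a$.

The Weierstrass points map to $E[2]$, and $f$ has odd multiplicity at each of them because $f\iota=-f$. Comparing multiplicities in $x\circ f=\phi\circ t$, we see that over a branch point of $x$ the function $\phi$ has odd multiplicity exactly at the branch points of $t$. Since $a$ is odd, each point of $E[2]$ has an odd number of Weierstrass points over it.

Call a Weierstrass point *solitary* if no other one has the same image in $E$. Let $W$ be the sum of the solitary points. We make two assumptions.

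- **(H1)** The numbers of Weierstrass points over the four points of $E[2]$ are $1,1,1,3$ or $1,1,3,3$. This is automatic if $g=2$.
- **(H2)** Either $a\le5$, or $f$ is unramified over $E[2]$.

**Proposition 2.** *Put $\delta=(g-1)(a-3)/2$. The curve $C$ embeds in a surface $Y$, the blow-up of a $\mathbb P^1$-bundle over $E$ at $\delta$ points, so that the projection to $E$ restricts to $f$. The divisor $K_Y+C$ is ample, and*
$$(K_Y+C)^2=\tfrac12(g-1)(a-1),\qquad N\sim(g+1-\delta)H-W.$$
*Moreover, an involution $\tau$ of $C$ satisfies condition (c) of Proposition 1 provided that:*

- **(H3)** *the forms $f^*\omega$ and $\tau^*f^*\omega$ have no common zero;*
- **(H4)** *if $g=3$, the holomorphic form with divisor $2W$ is not orthogonal to $f^*\omega$ for the Hermitian product $i\int_C\eta\wedge\overline{\eta'}$.*

*Proof.* **Construction.** Let $\Sigma=\{0,1,\infty\}$ if $g=2$, and $\Sigma=\{0,\infty\}$ if $g=3$. Choose the coordinates $t$ and $x$ so that the solitary points lie over $t\in\Sigma$ and $\phi$ fixes each point of $\Sigma$. Then $\phi(t)/t$ has only zeros and poles of even order, so it is a square. If $g=2$, so is $(\phi(t)-1)/(t-1)$.

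Let $\gamma:\mathbb P^1\to\mathbb P^1$ be the cover obtained by adjoining $\sqrt t$ and, if $g=2$, also $\sqrt{t-1}$. It is branched over $\Sigma$, and its Galois group $G$ has order $4/(g-1)$. By the previous paragraph, $\phi$ lifts through $\gamma$ to a $G$-equivariant map $\tilde\phi:\mathbb P^1\to\mathbb P^1$ of degree $a$.

Adjoining $\sqrt x$ and, if $g=2$, also $\sqrt{x-1}$ to $\mathbb C(E)$ gives a connected étale $G$-cover $E'\to E$. The map $x$ lifts to an equivariant double cover $\xi:E'\to\mathbb P^1$. Put
$$\Gamma'=\{(z,u)\in E'\times\mathbb P^1:\ \xi(z)=\tilde\phi(u)\},\qquad Y_0=(E'\times\mathbb P^1)/G,\qquad\Gamma=\Gamma'/G.$$
Then $Y_0$ is a $\mathbb P^1$-bundle over $E$, and it has a second map $t=\gamma(u):Y_0\to\mathbb P^1$.

These two maps send $\Gamma$ to the curve $x(z)=\phi(t)$ in $E\times\mathbb P^1$, whose normalization is $C$. They do so birationally: given a general point $(z,t)$ of this curve and a lift of $z$ to $E'$, equivariance gives exactly one $u$ over $t$ satisfying the equation of $\Gamma'$. So $C$ is the normalization of $\Gamma$.

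The curve $\Gamma'$ is singular only where both $\xi$ and $\tilde\phi$ ramify. There it has local equation $v^2=u^j$, where $j$ is a multiplicity of $\phi$ over a branch point of $x$ outside $\Sigma$. That fibre of $\phi$ has at least three points by (H1), so $j\le3$ if $a\le5$. If $f$ is unramified over $E[2]$, then $j\le2$. Thus $\Gamma$ has only nodes and ordinary cusps.

Let $b:Y\to Y_0$ be the blow-up of these points, with exceptional curves $Z_i$. The strict transform of $\Gamma$ is $C$, and each $Z_i$ cuts out on $C$ a fibre of $t$.

**Invariants.** Write $K_0=K_{Y_0}$. On $E'\times\mathbb P^1$, let $F$ and $A$ be the classes of $\{z\}\times\mathbb P^1$ and $E'\times\{u\}$. The pull-backs of $K_0$ and $\Gamma$ are numerically $-2A$ and $2F+aA$. Dividing intersection numbers by $|G|$ gives
$$(K_0+\Gamma)\Gamma=(g-1)(a-1),\qquad (K_0+\Gamma)^2=(g-1)(a-2).$$
By the first equation and adjunction, $\Gamma$ has $\delta$ double points. By the second,
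$$(K_Y+C)^2=(g-1)(a-2)-\delta=\tfrac12(g-1)(a-1).$$

The 2-form $\omega\wedge dt$ on $Y_0$ has divisor $\frac12t^*\Sigma-2t^*(\infty)$. So $M=b^*K_0$ satisfies
$$M|_C\sim W-2H. \tag{2}$$
Since $K_C\sim(g-1)H$, adjunction gives $N\sim K_C-M|_C-\delta H\sim(g+1-\delta)H-W$.

**Ampleness.** If $a=3$, then $Y=Y_0$ and $K_Y+C$ pulls back to the ample class $2F+A$. If $a\ge5$, then $2K_0+\Gamma$ pulls back to the ample class $2F+(a-4)A$, and
$$2(K_Y+C)=C+b^*(2K_0+\Gamma).$$
So $K_Y+C$ is positive on every curve other than $C$ and the $Z_i$. On these it has degrees $2g-2$ and $1$. Its square is positive, so it is ample by Nakai's criterion.

**Condition (c).** Let $\theta\in H^0(\Omega_Y^1(K_Y+C))$, and regard $\omega$ as a 1-form on $Y$. We first show that $\theta\wedge\omega=0$.

This is a section of $2K_Y+C$, which has degree $0$ on each $Z_i$. As $\omega$ has a zero on each $Z_i$, the section vanishes along each $Z_i$. It is therefore a section of $K_Y+C+M$.

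Suppose it is nonzero. Then its restriction to $C$ is nonzero, because $K_Y+M$ is negative on the fibres of $Y\to E$. By (2), this restriction is a section of $W+(g-3)H$.

If $g=2$, write $W=w_1+w_2+w_3$. Then $W-H\sim w_1+w_2-w_3$ has no nonzero section, since $h^0(w_1+w_2)=1$. This is a contradiction.

If $g=3$, the restriction has divisor $W$, since $h^0(W)=1$. The section $(\omega\wedge dt/t)^{-1}$ of $-M$ is holomorphic and also cuts out $W$ on $C$. The product of the two sections is a 2-form on $Y$ with a simple pole along $C$, and its residue has divisor $2W$. By the residue theorem on the fibres of $Y\to E$, this residue has trace zero under $f$. It is therefore orthogonal to $f^*\omega$, contradicting (H4).

So $\theta\wedge\omega=0$. Since $\omega$ has isolated zeros, $\theta=\omega\otimes\Psi$ with $\Psi\in H^0(K_Y+C)$. Then $\theta|_C=\eta\cdot f^*\omega$, where $\eta$ is the residue of $\Psi$. If $\theta|_C$ is anti-invariant, then
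$$\eta\cdot f^*\omega=-\tau^*\eta\cdot\tau^*f^*\omega.$$
By (H3), $\eta$ is a constant multiple of $\tau^*f^*\omega$. But then $\theta|_C$ is also invariant, so $\eta=0$. Hence $\Psi\in H^0(K_Y)=0$. ∎

This surface has $\chi(\mathcal O_Y)=0$ and $\pi_1(Y)=\pi_1(E)$. In all our examples $g(D)=g-1$, so $\chi(\mathcal O_S)=1$. Once $\pi_1(S)$ is known to be finite, $q(S)=p_g(S)=0$ follows.

It remains to exhibit triples $(C,\tau,f)$ satisfying (H1)–(H4) and (b), and to compute the pushout. They have the following numerical data.

| $K_S^2$ | $g$ | $a$ | points blown up | $\deg L$ |
|---|---|---|---|---|
| 1 | 2 | 3 | 0 | 5 |
| 2 | 2 | 5 | 1 | 3 |
| 3 | 2 | 7 | 2 | 1 |
| 4 | 3 | 5 | 2 | 2 |

## 4. The cases $K^2=1,2,3$

Let $k$ and $m$ be as in Theorem B; for Theorem A take $m=2$. Put $a=2k+1$ and $n=2a-m$. Then $m$ and $n$ are distinct positive integers of the same parity.

**The curve.** For real $j>0$, let $\Lambda_j=\mathbb Z+ji\mathbb Z$ and $E_j=\mathbb C/\Lambda_j$. Let $x_j:E_j\to\mathbb P^1$ be the even function of degree 2 with values $\infty,0,1$ at $\frac12,\frac{ji}2,\frac{1+ji}2$. Its fourth branch point is $\lambda_j=x_j(0)$. Since $E_m\not\cong E_n$, we have $\lambda_m\ne\lambda_n$.

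Let $C$ be the normalization of
$$\{(z,w)\in E_m\times E_n:\ x_m(z)=x_n(w)\}.$$
It is a $(\mathbb Z/2)^2$-cover of $\mathbb P^1$ with five branch points, so it has genus 2. The involution $\iota(z,w)=(-z,-w)$ has six fixed points and is hyperelliptic. Let $\tau(z,w)=(-z,w)$. It has two fixed points, lying over $\lambda_m$, and its quotient is $D=E_n$.

**The map.** The functions $\sqrt{x_j}$ and $\sqrt{x_j-1}$ are meromorphic on $\mathbb C$. Translation by $r+sji\in\Lambda_j$ multiplies them by two signs. By continuity these signs do not depend on $j$. They determine $(r,s)$ modulo 2, because none of $x_j$, $x_j-1$, $x_j(x_j-1)$ is a square on $E_j$. Hence the periods of any loop in $C$ satisfy
$$\int dz=r+smi,\qquad\int dw=r'+s'ni,\qquad (r,s)\equiv(r',s')\pmod 2. \tag{3}$$

As $m\equiv n\pmod2$, the form $\frac12(dz+dw)$ has periods in $\Lambda_1$. Integrating it from a point with $z=w=\frac12$ gives a map
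$$f:C\to E:=E_1,\qquad 2f=z+w,\qquad f\iota=-f.$$
The forms $dz$ and $dw$ have different $\tau$-eigenvalues, so they are orthogonal. Comparing areas gives $\deg f=\frac14(2m+2n)=a$.

**The hypotheses.** (H1) and (H4) need no check in genus 2. The forms $\frac12(\pm dz+dw)$ span $H^0(K_C)$, which has no base points. This gives (H3).

For (H2), recall that $x_j$ maps the segment $\frac{ji}2+[0,\frac12]$ homeomorphically onto $[0,1]$, and is unramified in its interior. So $C$ contains an arc
$$z=u+\tfrac{mi}2,\qquad w=-\psi(u)-\tfrac{ni}2,\qquad 0\le u\le\tfrac12,$$
where $\psi$ is an increasing homeomorphism of $[0,\frac12]$, smooth in the interior.

The function $u-\psi(u)$ vanishes at both ends. It is not identically zero, since $f$ is nonconstant. So it has an interior extremum of absolute value strictly between $0$ and $\frac12$. At the corresponding point $P\in C$ we have $df=0$ and $2f(P)\ne0$. Thus $P$ and $\iota P$ are the two zeros of $df$, and neither lies over $E[2]$. This proves (H2).

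**Condition (b).** By Proposition 2, $\deg N=6-a$. So $L$ has degree $8-a\in\{5,3,1\}$ on the elliptic curve $D$, and $H^1(L)=0$. In degrees 5 and 3 it is very ample, and a general section works.

In degree 1, the class of $L$ is invariant under $w\mapsto-w$, because $H$, $W$ and $R$ are $\iota$-invariant. So the single zero of its section is a 2-torsion point. The points of $\pi(R)$ are not 2-torsion, because $\lambda_m$ is not a branch point of $x_n$. This proves (b).

**The group.** Since $\pi$ is a ramified double cover, $\pi_1(C)\to\pi_1(D)$ is onto. So the pushout is $\Lambda_1$ modulo the periods of $\frac12(dz+dw)$ over the cycles with $\int dw=0$.

By (3), these periods lie in $\Lambda_m$. Conversely, the full preimage of a loop in $E_m$ with period $\lambda$ has $\int dz=2\lambda$ and $\int dw=0$. Hence
$$\pi_1(S)=\Lambda_1/\Lambda_m\cong\mathbb Z/m,\qquad K_S^2=\tfrac12(a-1)=k.$$
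This proves Theorem B, and Theorem A for $k\le3$. ∎

## 5. The case $K^2=4$

**The curve.** Let $\zeta$ be a primitive cube root of unity. Let $e$ be a root of $e^4-3e^2+3=0$, and put $c=3/e=3e-e^3$. Then $|e|^4=3$, so $|c|=3^{3/4}>2$. Consider the smooth curves
$$C:\ y^2=t(t^6+ct^3+1),\qquad E:\ v^2=x^3-3x+c,$$
and the form $\omega=dx/v$. The curve $C$ has genus 3. It has automorphisms
$$\rho(t,y)=(\zeta t,\ \zeta^2y),\qquad\tau(t,y)=(\zeta^2/t,\ -\zeta y/t^4)$$
of orders 3 and 2. A fixed point of $\tau$ would have $t=\pm\zeta$ and $y=0$, which is impossible as $c\ne\pm2$. So $R=0$ and $D$ has genus 2.

**The map.** There are maps $C\to E$ of degrees 2 and 3,
$$\alpha(t,y)=(t+t^{-1},\ y/t^2),\qquad\beta(t,y)=(e+e^2t^3,\ e^3ty).$$
For $\beta$ this follows from the identity $(e+e^2s)^3-3(e+e^2s)+c=e^6(s^3+cs^2+s)$.

Put $\alpha_j=\alpha\rho^j$. Direct substitution gives
$$\alpha_j^*\omega=(\zeta^jt^2-\zeta^{-j})\frac{dt}y,\qquad\beta^*\omega=ct\,\frac{dt}y,\qquad\alpha\tau=-\alpha_1,\qquad\tau^*\beta^*\omega=\beta^*\omega. \tag{4}$$

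The forms $dt/y$, $t\,dt/y$, $t^2dt/y$ have distinct $\rho$-eigenvalues, so they are orthogonal. The first and last have equal norms, since $\tau$ exchanges them up to roots of unity. That norm is $\|\omega\|$, because $\deg\alpha=2$. Taking inner products in (4), we get the following identities on $H^1(E,\mathbb Z)$:
$$\alpha_{i*}\alpha_i^*=2,\qquad\alpha_{i*}\alpha_j^*=-1\ \ (i\ne j),\qquad\alpha_{i*}\beta^*=0,\qquad\beta_*\beta^*=3. \tag{5}$$

Let $f=\alpha\pm\beta$, with the sign to be chosen at the end. Then $f\iota=-f$, and $\deg f=2+3=5$ by (5).

**(H1).** Write $E[2]=\{O,T,T',T''\}$ with $T=(e,0)$. The map $f$ sends the Weierstrass points $t=\infty$ and $t=0$ to $O$ and $T$.

The other six form two $\rho$-orbits. The map $\beta$ sends one orbit to $T'$ and the other to $T''$, while $\alpha$ maps each orbit bijectively onto $\{T,T',T''\}$. So $f$ maps the orbits bijectively onto $\{O,T,T''\}$ and $\{O,T,T'\}$.

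This proves (H1). The solitary points $p,q$ are those where $\alpha=T$, that is, where $t^2-et+1=0$.

**(H2)** holds because $a=5$.

**(H3).** By (4),
$$f^*\omega=(t^2\pm ct-1)\frac{dt}{y},\qquad f^*\omega-\tau^*f^*\omega=-\alpha_2^*\omega. \tag{6}$$
The second form vanishes only where $|t|=1$. The first does not vanish there, since $|c|>2$.

**(H4).** The form with divisor $2W$ is $(t^2-et+1)\,dt/y$. Its inner product with $f^*\omega$ is $\mp e\bar c\,\|t\,dt/y\|^2\ne0$.

**Condition (b).** Proposition 2 gives $N\sim2H-W\sim p+q$, so $L=\mathcal O_D(\pi p+\pi q)$. We have $t(p)t(q)=1$ but $t(p)t(\tau p)=\zeta^2$. Hence $\pi p\ne\pi q$, and $L$ has a section with simple zeros.

Moreover, $p+q+\tau p+\tau q$ is a sum of four distinct Weierstrass points, so it is not a canonical divisor of $C$. Thus $L\not\cong K_D$. As $\deg L=2$, this gives $H^1(L)=0$.

Propositions 1 and 2 now give a surface $S$ with $K_S$ ample and $K_S^2=4$.

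**Lemma 3.** *For at least one choice of sign, the map $(f_*,(f\tau)_*):H_1(C,\mathbb Z)\to H_1(E,\mathbb Z)^2$ is onto.*

*Proof.* By (6), we may replace $f\tau$ by $\alpha_2$. If the map is not onto, there are a prime $\ell$ and classes $\mu,\mu'\in H^1(E,\mathbb Z)$, not both divisible by $\ell$, with
$$f^*\mu+\alpha_2^*\mu'\equiv0\pmod\ell.$$
Applying $\alpha_{1*}$ and $\alpha_{0*}$ and using (5), we get $\mu+\mu'\equiv0$ and $2\mu-\mu'\equiv0$. So $\ell=3$ and $\mu'\equiv-\mu\not\equiv0$.

Suppose both signs fail. Then there are classes $\mu_+,\mu_-$, nonzero modulo 3, such that
$$(\alpha_0^*-\alpha_2^*+\beta^*)\mu_+\equiv0,\qquad(\alpha_0^*-\alpha_2^*-\beta^*)\mu_-\equiv0\pmod3. \tag{7}$$
By (5), the cup product of the two left-hand sides is $(6-3)\,\mu_+\cdot\mu_-$. It is divisible by 9, so $\mu_+\cdot\mu_-\equiv0\pmod3$. Hence $\mu_-\equiv\pm\mu_+$, and (7) gives $\beta^*\mu_+\equiv0\pmod 3$.

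But $\beta$ is totally ramified at $t=\infty$, so it is onto on fundamental groups. Thus $\beta^*$ is injective modulo 3, a contradiction. ∎

**The group.** Choose the sign as in Lemma 3. Let $Q$ and $Q'$ be the kernels of $f_*$ and $(f\tau)_*$ on $\pi_1(C)$.

Since $f_*$ is onto, the pushout is $\pi_1(D)$ modulo the normal closure of $Q$. The subgroup $\pi_1(C)\subset\pi_1(D)$ has index 2, and conjugation by an element outside it exchanges $Q$ and $Q'$. So the normal closure is $QQ'$. By Lemma 3, $f_*$ maps $Q'$ onto $\pi_1(E)$, so $QQ'=\pi_1(C)$. Therefore
$$\pi_1(S)=\pi_1(D)/\pi_1(C)\cong\mathbb Z/2.$$
This completes the proof of Theorem A. ∎

## 6. A remark on the original proof

The proof above uses nothing from [KLP]. This independence is useful, because the vanishing in Proposition 3.1 of the arXiv version of [KLP] appears not to hold as stated.

In that setting, choose a coordinate $s$ on the base of the elliptic K3 cover so that the Enriques involution acts by $s\mapsto-s$ and the chosen nodal fibres lie over $s=\pm1$. Both $d\log\frac{s-1}{s+1}$ and the holomorphic 2-form are anti-invariant. Their tensor product therefore descends to a nonzero section of $\Omega^1_{\bar Z}(\log\bar F)(K_{\bar Z})$, in the notation used there. This section lies in the Serre dual of the group asserted to vanish. The remark concerns only that vanishing statement; it does not show that the singular surfaces of [KLP] fail to be smoothable.

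## References

- [B] R. Barlow, *Some new surfaces with $p_g=0$*, Duke Math. J. 51 (1984).
- [CS] D. Cartwright, T. Steger, *Enumeration of the 50 fake projective planes*, C. R. Math. Acad. Sci. Paris 348 (2010).
- [DRU] E. Dias, C. Rito, G. Urzúa, *On degenerations of $\mathbb Z/2$-Godeaux surfaces*, Rev. Mat. Iberoam. 38 (2022).
- [Fe] D. Ferrand, *Conducteur, descente et pincement*, Bull. Soc. Math. France 131 (2003).
- [FFP] B. Fantechi, M. Franciosi, R. Pardini, *Smoothing semi-smooth stable Godeaux surfaces*, arXiv:2105.00786.
- [FK] G. Frey, E. Kani, *Curves of genus 2 covering elliptic curves and an arithmetical application*, in: Arithmetic Algebraic Geometry, Progr. Math. 89 (1991).
- [FPR1] M. Franciosi, R. Pardini, S. Rollenske, *Gorenstein stable Godeaux surfaces*, arXiv:1611.07184.
- [FPR2] M. Franciosi, R. Pardini, S. Rollenske, *$(p,d)$-elliptic curves of genus two*, arXiv:1611.06756.
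- [Fr] R. Friedman, *Global smoothings of varieties with normal crossings*, Ann. of Math. 118 (1983).
- [G] H. Grauert, *Der Satz von Kuranishi für kompakte komplexe Räume*, Invent. Math. 25 (1974).
- [KLP] J. Keum, Y. Lee, H. Park, *Construction of surfaces of general type from elliptic surfaces via $\mathbb Q$-Gorenstein smoothing*, arXiv:1008.1222.
- [LP] Y. Lee, J. Park, *A simply connected surface of general type with $p_g=0$ and $K^2=2$*, Invent. Math. 170 (2007).
- [P] H. Park, *A complex surface of general type with $p_g=0$, $K^2=4$, and $\pi_1=\mathbb Z/2\mathbb Z$*, arXiv:0910.3476.
- [Pal] V. Palamodov, *Deformations of complex spaces*, Russian Math. Surveys 31 (1976).
- [PPS] H. Park, J. Park, D. Shin, *A simply connected surface of general type with $p_g=0$ and $K^2=3$*, Geom. Topol. 13 (2009).
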